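\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{quest}[lemma]{Question}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Knots that need exponentially many 4-moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nakanishi conjectured that every knot can be untied by 4-moves. We prove that a number of moves polynomial in the crossing number $c$ does not suffice: infinitely many alternating knots cannot be untied with fewer than $1.21^c$ moves. Exponential lower bounds also hold for some knots with unknotting number one and trivial Alexander polynomial.

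We do not decide whether these knots can be untied at all. We do construct closed 4-braids that can be untied and need a quadratic number of moves. All the bounds come from the derivative of the Jones polynomial at $t=i$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A \emph{4-move} inserts or deletes four half-twists between two strands of a knot. In 1979 Nakanishi conjectured that every knot in $S^3$ can be turned into the unknot by such moves \cite[Problem 1.59]{Ki}. This is known for algebraic knots and closed 3-braids \cite{P2}, for knots with up to 12 crossings \cite{DJKS}, and, by recent work of Ueki, for prime knots with up to 14 crossings \cite{Ue}.

Askitas has suggested that the conjecture might be true and yet hard to prove, because the cost of untying a knot could grow rapidly, as the Dehn function of a group does \cite[Section 4]{As2}. The cost he considers is the number of extra crossings met along the way. Here we consider the direct analogue of the Dehn function, namely the number of moves, and we settle whether it can be polynomial: it cannot. The conjecture itself remains open.

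\subsection{The 4-move unknotting number}
Following Kanenobu and Takioka \cite{KT}, let $u_4(K)$ be the least number of 4-moves that turn $K$ into the unknot. Isotopies are free, and $u_4(K)=\infty$ if there is no such sequence. We write $c(K)$ for the crossing number.

The ordinary unknotting number is at most $c(K)/2$, and the experimental values of $u_4$ are small too: Ueki's sequences for all the prime knots with up to 14 crossings have length at most 23. We know of no earlier lower bound for $u_4$ that grows faster than linearly in $c$.

Let $W_n$ be the closure of the 5-braid
$$(\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1})^n.$$
It is a knot when $5\nmid n$. For $n\geqslant 2$ the closed braid is a reduced alternating diagram, so $c(W_n)=4n$ by \cite{Ka}. Let $\rho = 2.1537\ldots$ be the largest real root of
$$x^4-3x^3+3x^2-3x+1.$$

\begin{teo} \label{weaving:teo}
There is a constant $C$ such that
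$$u_4(W_n)\geqslant \rho^n - Cn^5$$
for every $n\geqslant 1$ not divisible by $5$. In particular $u_4(W_n) \geqslant 1.21^{c(W_n)}$ when $n$ is large.
\end{teo}

A natural plan for proving the conjecture is to lower the crossing number with a few moves and then use induction. No such plan can work.

\begin{cor} \label{lower:cor}
There are infinitely many knots $K$ whose crossing number cannot be lowered by fewer than $1.21^{c(K)}$ 4-moves.
\end{cor}

\subsection{Cables and doubles}
Askitas has reduced the conjecture to knots with trivial Alexander polynomial, and has pointed out that the cost is not understood even for knots with a fixed unknotting number \cite{As2}. Exponential growth already occurs under both restrictions.

Let $T_n$ be the closure of the 3-braid $(\sigma_1\sigma_2^{-1})^n$, which is a knot when $3\nmid n$. Its $(2,1)$-cable $C_{2,1}(T_n)$ has a diagram with $8n+1$ crossings. Its untwisted Whitehead double $\Wh(T_n)$, taken with positive clasp, has one with $8n+2$ crossings. For $n\geqslant 2$ the double has genus one, unknotting number one, and trivial Alexander polynomial. Set
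$$N_n = 2nF_{2n}-L_{2n}+1$$
where $F_k$ and $L_k$ are the Fibonacci and Lucas numbers. The sequence $N_n$ grows exponentially:
\begin{center}
\begin{tabular}{c|ccccc}
$n$ & $2$ & $4$ & $5$ & $7$ & $10$ \\
\hline
$N_n$ & $6$ & $122$ & $428$ & $4436$ & $120174$
\end{tabular}
\end{center}

\begin{teo} \label{satellite:teo}
For every $n\geqslant 1$ not divisible by $3$ we have
$$u_4\big(C_{2,1}(T_n)\big)\geqslant N_n, \qquad u_4\big(\Wh(T_n)\big)\geqslant 2N_n.$$
\end{teo}

\begin{example}
The knot $\Wh(T_{10})$ has at most 82 crossings and is untied by one crossing change. It cannot be untied by fewer than $240348$ 4-moves.
\end{example}

The knot $T_2$ is the figure-eight knot $4_1$. Its $(2,1)$-cable was proposed in \cite{As1} as a counterexample to the conjecture, and was untied only recently by Ali \cite{Ali} and Ueki \cite{Ue}. The bounds in \cite[Corollary 3.4]{Ue} are $3\leqslant u_4\leqslant 16$. We raise the lower one.

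\begin{cor} \label{eight:cor}
We have $u_4\big(C_{2,1}(4_1)\big)\geqslant 7$.
\end{cor}

\subsection{Knots that can be untied}
The theorems above allow the value $u_4=\infty$. If we only look at knots that are known to be untiable, we can still exclude a linear bound.

\begin{teo} \label{quadratic:teo}
There are a constant $C$ and knots $Q_n$, each the closure of a 4-braid with $64n+3$ crossings, such that
$$4n^2\leqslant u_4(Q_n)\leqslant Cn^2$$
for every $n\geqslant 1$.
\end{teo}

\subsection{Proofs}
The value of the Jones polynomial $V_K(t)$ at $t=i$ is preserved up to sign by 4-moves. Being always $\pm 1$, it gives no obstruction, see \cite{P2}. We use the next term of the expansion at $t=i$, in the form
$$\gamma(K) = \frac{iV_K'(i)}{V_K(i)}.$$

\begin{teo} \label{bound:teo}
For every knot $K$ we have
$$u_4(K)\geqslant \max\left\{\frac{|\re\gamma(K)|}4,\ \frac{|\im\gamma(K)|}2\right\}.$$
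\end{teo}

This inequality takes a few lines. It follows by differentiating the twist recursions of \cite{P1}, and is of the same kind as the polynomial criteria in \cite{KT}. Derivatives of the Jones polynomial were used to study ordinary unknotting by Miyazawa \cite{Mi}.

Our main point is that $\gamma$ can be exponentially large, although a move changes it by a bounded amount. The Jones polynomial of a closed braid is a weighted sum of traces. On five strands the weight of the Burau representation has a simple zero at $t=i$. That representation is therefore invisible in $V_K(i)$ but visible in $V_K'(i)$, and it has eigenvalues off the unit circle.

\subsection{Structure of the paper}
Section \ref{derivative:section} contains the proof of Theorem \ref{bound:teo}. We estimate $\gamma(W_n)$ in Section \ref{weaving:section}, and compute $\gamma$ exactly for the cables and doubles in Section \ref{satellite:section}. The knots $Q_n$ are built in Section \ref{quadratic:section}. Section \ref{questions:section} lists what is left open.

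\section{The derivative at $t=i$} \label{derivative:section}
In this section we determine how a 4-move changes $\gamma$.

\subsection{The Jones polynomial}
We normalize $V_L$ to be $1$ on the unknot, with skein relation
$$t^{-1}V_{L_+}-tV_{L_-} = (t^{1/2}-t^{-1/2})V_{L_0}.$$
At $t=i$ we take $t^{1/2}=e^{\pi i/4}$. We need the following consequence of the formula relating $V_L(i)$ to the Arf invariant.

\begin{teo}[Murakami \cite{Mu}, Lickorish--Millett \cite{LM}] \label{Arf:teo}
If $K$ is a knot then $V_K(i)=\pm 1$. If $L$ is a link with $k$ components then $|V_L(i)|$ is either $0$ or $2^{(k-1)/2}$.
\end{teo}

\begin{defn}
Write $\partial = t\frac{d}{dt}$. For a knot $K$ we set
$$\gamma(K) = \frac{\partial V_K(i)}{V_K(i)}\in\matZ[i].$$
\end{defn}

\subsection{The effect of one move}
A 4-move on a knot is \emph{parallel} or \emph{antiparallel} according to the relative orientation of the two twisted strands.

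\begin{prop} \label{jump:prop}
A parallel 4-move changes $\gamma$ by one of the four numbers $\pm 4\pm 2i$. An antiparallel 4-move changes it by $0$ or $\pm 4$.
\end{prop}
\begin{proof}
Name the two knots $K_0$ and $K_2$, so that $K_2$ is obtained from $K_0$ by adding two full twists made of positive crossings. Let $K_1$ be the knot obtained by adding only one of them. Write $v_k = V_{K_k}$. By Theorem \ref{Arf:teo} we have
$$\eta = v_1(i)/v_0(i) = \pm 1.$$

Suppose the strands are parallel, and let $w_k$ be the Jones polynomial of the link obtained by adding $k$ half-twists to $K_0$. The skein relation gives
$$w_{k+2} = (t^{3/2}-t^{1/2})w_{k+1}+t^2w_k.$$
The characteristic roots are $t^{3/2}$ and $-t^{1/2}$. Since $v_k=w_{2k}$, we obtain
$$v_2 = (t+t^3)v_1-t^4v_0.$$
Evaluating this identity and its derivative at $t=i$ gives
$$v_2=-v_0, \qquad \partial v_2 = -2iv_1-4v_0-\partial v_0.$$
Hence $\gamma(K_2)=\gamma(K_0)+4+2i\eta$.

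Suppose the strands are antiparallel. The oriented smoothing of an added crossing gives the same link in $K_1$ and in $K_2$. So $v_2-t^2v_1 = v_1-t^2v_0$, that is
$$v_2 = (1+t^2)v_1-t^2v_0.$$
At $t=i$ we now have
$$v_2=v_0, \qquad \partial v_2 = -2v_1+2v_0+\partial v_0.$$
Hence $\gamma(K_2)=\gamma(K_0)+2-2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound:teo}]
The unknot has $\gamma=0$. Each move changes $\re\gamma$ by at most $4$ and $\im\gamma$ by at most $2$.
\end{proof}

\begin{example}
The positive trefoil has $V=t+t^3-t^4$ and $\gamma=4+2i$, and one parallel move unties it. The figure-eight knot has $\gamma=2i$, so it needs at least two moves.
\end{example}

\section{Alternating knots} \label{weaving:section}
Here we find the growth rate of $\gamma(W_n)$ and deduce Theorem \ref{weaving:teo} and its corollary.

\subsection{Closed braids}
We use the notation
$$[k]=\frac{t^{k/2}-t^{-k/2}}{t^{1/2}-t^{-1/2}}, \qquad s=t+t^{-1}.$$
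At $t=i$ we have $s=0$ and $\partial s=2i$.

The \emph{reduced Burau representation} $\psi$ of the braid group $B_m$ acts on the free $\matZ[t^{\pm 1}]$-module with basis $e_1,\ldots,e_{m-1}$ by
$$\psi(\sigma_j)\xi = \xi-f_j(\xi)e_j.$$
The linear form $f_j$ is given by
$$f_j(e_{j-1})=-t, \qquad f_j(e_j)=1+t, \qquad f_j(e_{j+1})=-1$$
and vanishes on the other basis vectors. The full twist of $B_m$ acts as the scalar $t^m$.

Let $\pi_j$ be the Hecke algebra representation of $B_m$ associated to the partition $(m-j,j)$, normalized so that the eigenvalues of the generators lie in $\{1,-t\}$. It can be written with entries in $\matZ[t^{\pm 1/2}]$. The representation $\pi_0$ is trivial and $\pi_1=\psi$.

\begin{teo}[Jones \cite{Jo}] \label{Jones:teo}
If $\beta\in B_m$ has exponent sum $e$, its closure has Jones polynomial
$$(-1)^{e+m-1}t^{e/2}\sum_{j=0}^{\lfloor m/2\rfloor}\frac{[m-2j+1]}{[2]}\tr\pi_j(\beta).$$
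\end{teo}

\subsection{Five strands}
Set $\beta=\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\in B_5$.

\begin{lemma} \label{Burau:lemma}
At $t=i$ we have $\tr\psi(\beta^n)=\rho^n+O(1)$.
\end{lemma}
\begin{proof}
At $t=i$ the matrix of $\psi(\beta)$ is
$$\begin{pmatrix}
1-i & 1+i & -1-i & 1 \\
1 & 1+i & -1-i & 1 \\
0 & i & 1-i & i \\
0 & 0 & 1 & i
\end{pmatrix}.$$
With $\varphi=\frac{1+\sqrt 5}2$, its characteristic polynomial is
$$x^4-3x^3+3x^2-3x+1 = (x^2-\varphi^2x+1)(x^2-\varphi^{-2}x+1).$$
The first factor has roots $\rho^{\pm 1}$. The roots of the second lie on the unit circle.
\end{proof}

\begin{prop} \label{growth:prop}
For $n$ not divisible by $5$ we have
$$|\im\gamma(W_n)| = 2\rho^n+O(n^5).$$
\end{prop}
\begin{proof}
Let $M$ be the $5\times 5$ matrix $\pi_2(\beta)$. Since $[6]/[2]=s^2-1$ and $[4]/[2]=s$, Theorem \ref{Jones:teo} gives
\begin{equation} \label{five:eqn}
V_{W_n} = s^2-1+s\tr\psi(\beta^n)+\tr M^n
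\end{equation}
for all $n\geqslant 1$, including the multiples of $5$. At $t=i$ this reads
$$\tr M(i)^n = 1+V_{W_n}(i).$$
The link $W_n$ has at most five components, so the right-hand side is bounded by Theorem \ref{Arf:teo}. Therefore the series $\sum_n \tr M(i)^n\, x^n$ converges for $|x|<1$. Its sum is a rational function with a pole at $1/\lambda$ for every non-zero eigenvalue $\lambda$ of $M(i)$. Hence all the eigenvalues have $|\lambda|\leqslant 1$, and the entries of $M(i)^n$ are $O(n^4)$. It follows that at $t=i$
$$\partial \tr M^n = n\tr\big(M^{n-1}\partial M\big) = O(n^5).$$
We differentiate (\ref{five:eqn}) and use Lemma \ref{Burau:lemma} to obtain
$$\partial V_{W_n}(i) = 2i\rho^n+O(n^5).$$
When $W_n$ is a knot we divide by $V_{W_n}(i)=\pm 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weaving:teo}]
Combine Proposition \ref{growth:prop} with Theorem \ref{bound:teo}. The last assertion holds because $1.21^4<2.15<\rho$.
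\end{proof}

\begin{proof}[Proof of Corollary \ref{lower:cor}]
Let $\mathcal S$ be the set of knots with the stated property. It contains the unknot. Starting from a knot $W_n$, we lower the crossing number repeatedly until we reach $\mathcal S$. This can be done with at most
$$\sum_{c\leqslant 4n}1.21^c = O(1.21^{4n})$$
moves. If $\mathcal S$ were finite, Proposition \ref{jump:prop} would give $\gamma(W_n)=O(1.21^{4n})$, contradicting Proposition \ref{growth:prop}.
\end{proof}

\section{Cables and doubles} \label{satellite:section}
We now compute $\gamma$ for the two satellites of $T_n$. Both computations reduce to one colored Jones polynomial of the companion.

\subsection{Satellite formulas}
Let $U_d$ be the $d$-dimensional irreducible representation of quantum $\mathfrak{sl}_2$, whose quantum dimension is $[d]$. Let $J_K$ be the invariant of the zero-framed knot $K$ colored by $U_3$, normalized to be $1$ on the unknot. The decomposition $U_2\otimes U_2=U_3\oplus U_1$ gives the standard cabling formula \cite{RJ}
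\begin{equation} \label{cable:eqn}
V_{C_{2,q}(K)} = (-1)^{q+1}t^{q/2}\,\frac{[3]J_K+(-t)^q}{[2]}
\end{equation}
for every integer $q$, the two strands being oriented coherently.

\begin{lemma} \label{satellite:lemma}
For every knot $K$ we have
\begin{align*}
V_{C_{2,1}(K)} & = 1+\frac{1+t+t^2}{1+t}(J_K-1), \\
V_{\Wh(K)} & = 1+\frac{1-t^3}{1+t}(J_K-1).
\end{align*}
\end{lemma}
\begin{proof}
The first equality is (\ref{cable:eqn}) with $q=1$.

For the second, consider a crossing of the clasp. Switching it gives the unknot. Smoothing it gives $C_{2,0}(K)$ with one component reversed. The reversal does not affect the Jones polynomial, because the linking number is zero. The skein relation and (\ref{cable:eqn}) then give
$$V_{\Wh(K)} = t^2-t(t^{1/2}-t^{-1/2})\frac{[3]J_K+1}{[2]},$$
which simplifies to the stated expression.
\end{proof}

\subsection{The companion}

\begin{prop} \label{colored:prop}
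For $n$ not divisible by $3$ we have
$$J_{T_n}(i)=1, \qquad \partial J_{T_n}(i) = -4iN_n.$$
\end{prop}
\begin{proof}
Set $\alpha=\sigma_1\sigma_2^{-1}\in B_3$. For generic $t$ we have
$$U_3^{\otimes 3} = U_7\oplus 2U_5\oplus 3U_3\oplus U_1,$$
and $B_3$ acts on the multiplicity space $M_d$ of each $U_d$. As $\alpha$ has exponent sum zero, there is no framing correction and \cite{RJ}
$$[3]J_{T_n} = \sum_{d}[d]\tr(\alpha^n|M_d).$$

On every $M_d$ the braid $\alpha$ has determinant $1$. It is also conjugate to $\alpha^{-1}$, by the half-twist of $B_3$. Its eigenvalues are therefore $1$ on $M_7$ and $M_1$, some $\nu^{\pm 1}$ on $M_5$, and $1$ together with some $\mu^{\pm 1}$ on $M_3$. Write $p=\nu+\nu^{-1}$ and $r=\mu+\mu^{-1}$. Let $\tau_n$ be the polynomial with $\tau_n(x+x^{-1})=x^n+x^{-n}$. Then
\begin{equation} \label{three:eqn}
[3]J_{T_n} = [7]+[5]\tau_n(p)+[3]\big(1+\tau_n(r)\big)+1,
\end{equation}
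where
$$[3]=s+1, \qquad [5]=s^2+s-1, \qquad [7]=s^3+s^2-2s-1.$$

We first find $p$. The eigenvalues of $\sigma_1$ on $M_5$ are those of the braiding on the summands $U_5$ and $U_3$ of $U_3\otimes U_3$, and their ratio is $-t^{\pm 2}$. The representation $M_5$ is irreducible, since at $t=1$ it is the standard representation of the symmetric group. A two-dimensional irreducible representation of $B_3$ is a reduced Burau representation twisted by a character. Here the Burau parameter is $t^{\pm 2}$, so
$$p = 1-t^2-t^{-2} = 3-s^2.$$
Next, $T_1$ is the unknot, so (\ref{three:eqn}) with $n=1$ gives
$$r = -\frac{[7]+[5]p+1}{[3]} = s^3-s^2-4s+3.$$

It remains to expand at $s=0$, where $p=r=3=\varphi^2+\varphi^{-2}$. We have
$$\tau_n(3)=L_{2n}, \qquad \tau_n'(3) = n\frac{\varphi^{2n}-\varphi^{-2n}}{\varphi^2-\varphi^{-2}} = nF_{2n}.$$
Modulo $s^2$, equation (\ref{three:eqn}) becomes
$$(1+s)J_{T_n} \equiv -2s+(s-1)L_{2n}+(1+s)(1+L_{2n})-4nF_{2n}s.$$
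Hence
$$J_{T_n}\equiv 1+(2L_{2n}-4nF_{2n}-2)s = 1-2N_ns.$$
The claim follows, since $\partial s=2i$ at $t=i$.
\end{proof}

\subsection{The bounds}

\begin{proof}[Proof of Theorem \ref{satellite:teo}]
At $t=i$ the two coefficients of $J_K-1$ in Lemma \ref{satellite:lemma} equal $\frac{1+i}2$ and $1$. Proposition \ref{colored:prop} gives
$$\gamma\big(C_{2,1}(T_n)\big) = 2N_n(1-i), \qquad \gamma\big(\Wh(T_n)\big) = -4iN_n.$$
Now apply Theorem \ref{bound:teo}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{eight:cor}]
The cable has $\gamma=12-12i$. By Proposition \ref{jump:prop}, a sequence that unties it contains at least six parallel moves. If it contained no other move, $\re\gamma$ would be a sum of six numbers $\pm 4$, and hence a multiple of $8$. This is not the case.
\end{proof}

\section{Knots that can be untied} \label{quadratic:section}
This section proves Theorem \ref{quadratic:teo}. We work in the quotient $G$ of $B_4$ by the relations $\sigma_j^4=1$, a group studied by Coxeter \cite{Cox}. The quadratic growth is the area of a square in the Euclidean triangle group $(4,4,2)$.

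\subsection{A commutator identity}
We write $[u,v]=uvu^{-1}v^{-1}$.

\begin{lemma} \label{triangle:lemma}
Let $a,b$ be elements of a group such that $a^4$, $b^4$, and $(ab)^2$ commute with both $a$ and $b$. Set $u=ab^{-1}$ and $v=a^{-1}b$. Then
$$[u^n,v^n] = \big(a^4b^4(ab)^{-4}\big)^{n^2}.$$
\end{lemma}
\begin{proof}
Set $w=(ab)^2$. Then $(ba)^2=a^{-1}wa=w$, and
$$[u,v] = a(ab)^{-1}b^2(ba)^{-1}a = a(ab)b^2(ba)a\,w^{-2} = a^4b^4w^{-2}.$$
This element commutes with $u$ and $v$, so $[u^n,v^n]=[u,v]^{n^2}$.
\end{proof}

\subsection{The knots}
Consider the following pure braids in $B_4$:
\begin{gather*}
a=(\sigma_1\sigma_2)^3, \qquad b=(\sigma_2\sigma_3)^3, \qquad z=(\sigma_1\sigma_2\sigma_3)^4, \\
x=\sigma_2^2, \qquad y=(\sigma_2\sigma_3)^{-1}\sigma_1^2(\sigma_2\sigma_3).
\end{gather*}
The first three are full twists. So $z$ is central, and $x$ commutes with $a$ and $b$. The usual factorizations of a full twist give
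$$a=x\,\sigma_1\sigma_2^2\sigma_1, \qquad b=x\,\sigma_3\sigma_2^2\sigma_3, \qquad z=a\,\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3 = a\,\sigma_3\sigma_2^2\sigma_3\,y.$$
From these we get the lantern relation
\begin{equation} \label{lantern:eqn}
ab = zxy^{-1}.
\end{equation}
In particular $x$ commutes with $y$, and
\begin{equation} \label{square:eqn}
(ab)^2=z^2x^2y^{-2}.
\end{equation}

\begin{defn}
Set $u=ab^{-1}$, $v=a^{-1}b$, and $c_n=[u^n,v^n]$. The knot $Q_n$ is the closure of
$$\beta_n = c_n\sigma_1c_n^{-1}\sigma_2\sigma_3.$$
\end{defn}

The factors $x$ cancel in $u$ and in $v$, leaving eight crossings in each. Hence $\beta_n$ is written with $64n+3$ crossings.

\begin{prop} \label{upper:prop}
There is a constant $C$ such that $u_4(Q_n)\leqslant Cn^2$.
\end{prop}
\begin{proof}
We claim that $a^4=1$ in $G$. Write $a=g_1g_2g_3$ with
$$g_1=\sigma_1^2, \qquad g_2=\sigma_2\sigma_1^2\sigma_2^{-1}, \qquad g_3=\sigma_2^2.$$
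Each $g_j$ commutes with $a$ and has $g_j^2=1$ in $G$. From $g_1g_2=ag_3$ we get $(g_1g_2)^2=a^2$. Conjugation by $g_1$ inverts the left-hand side and fixes the right-hand side, which proves the claim.

In the same way $b^4=1$ in $G$, and $(ab)^2=z^2$ by (\ref{square:eqn}). Lemma \ref{triangle:lemma} shows that $[u,v]z^4=1$ in $G$. So in $B_4$ the braid $[u,v]z^4$ is a product of some number $k$ of conjugates of $\sigma_1^{\pm 4}$.

In any group $[u^n,v^n]$ is a product of $n^2$ conjugates of $[u,v]$. Since $z$ is central, $c_nz^{4n^2}$ is a product of $kn^2$ conjugates of $\sigma_1^{\pm 4}$. Replacing $c_n$ by $c_nz^{4n^2}$ does not change $\beta_n$. Therefore $2kn^2$ moves turn $\beta_n$ into $\sigma_1\sigma_2\sigma_3$, whose closure is the unknot.
\end{proof}

\subsection{The Burau representation to first order}
To find $\gamma(Q_n)$ we apply Lemma \ref{triangle:lemma} a second time, now in a quotient of a matrix group.

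\begin{prop} \label{lower:prop}
We have $\gamma(Q_n)=-8in^2$.
\end{prop}
\begin{proof}
The representation $\pi_2$ of $B_4$ has $\pi_2(\sigma_1)=\pi_2(\sigma_3)$, see \cite{Jo}. Hence $\pi_2(a)=\pi_2(b)$ and $\pi_2(c_n)=1$. Comparing $\beta_n$ with $\sigma_1\sigma_2\sigma_3$ in Theorem \ref{Jones:teo}, we find
\begin{equation} \label{four:eqn}
V_{Q_n} = 1+\frac{t+t^2+t^3}{1+t}\big(\tr\psi(\beta_n)-\tr\psi(\sigma_1\sigma_2\sigma_3)\big).
\end{equation}

We work over the ring $R=\matC[\varepsilon]/(\varepsilon^2)$ with $t=i(1+\varepsilon)$. A Laurent polynomial $f$ then takes the value $f(i)+\varepsilon\,\partial f(i)$. Let $\psi_0$ be the reduction of $\psi$ modulo $\varepsilon$. At $t=i$ the forms $f_1,f_2,f_3$ all vanish on
$$\delta = e_1+(1+i)e_2+ie_3.$$
So $\psi_0$ fixes $\delta$ and acts on the plane $E=\matC^3/\matC\delta$.

Let $\mathfrak p$ be the algebra of complex $3\times 3$ matrices that preserve $\matC\delta$. Let $\mathfrak n\subset\mathfrak p$ be the ideal of those that induce zero on both $\matC\delta$ and $E$. Let $\Gamma\subset{\rm GL}_3(R)$ be the group of matrices whose reduction lies in $\mathfrak p$. Then $H=1+\varepsilon\mathfrak n$ is a normal subgroup of $\Gamma$. The trace is constant on its cosets, because the elements of $\mathfrak n$ have trace zero.

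The matrix $\psi(a)$ is the scalar $t^3$ on $\langle e_1,e_2\rangle$ and induces the identity on the quotient. The same holds for $\psi(b)$ and $\langle e_2,e_3\rangle$. Since $t^3-1$ and $1+t$ are units in $R$, we can write
\begin{align*}
\psi(a) & = 1+(t^3-1)P_a, & \psi(b) & = 1+(t^3-1)P_b, \\
\psi(x) & = 1+(t^2-1)P_x, & \psi(y) & = 1+(t^2-1)P_y
\end{align*}
with idempotents $P_a,P_b,P_x,P_y$, where
$$P_x\xi=\frac{f_2(\xi)}{1+t}\,e_2.$$
From now on the same letters denote the reductions of these idempotents modulo $\varepsilon$. They all kill $\delta$, and so lie in $\mathfrak p$.

Neither $\langle e_1,e_2\rangle$ nor $\langle e_2,e_3\rangle$ contains $\delta$. Hence $P_a$ and $P_b$ induce the identity on $E$, and $\psi_0(a)$ and $\psi_0(b)$ induce the scalar $-i$. Since $\psi(z)=t^4$, relation (\ref{lantern:eqn}) gives $\psi_0(y)=-\psi_0(x)$ on $E$. In other words
\begin{equation} \label{complement:eqn}
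P_y=1-P_x \quad \text{on } E.
\end{equation}

Using $t^4=1+4\varepsilon$ and (\ref{square:eqn}) we get
\begin{gather*}
\psi(a^4)=1+12\varepsilon P_a, \qquad \psi(b^4)=1+12\varepsilon P_b, \\
\psi\big((ab)^2\big) = 1+\varepsilon(8+4P_x-4P_y).
\end{gather*}
All three matrices lie in $1+\varepsilon\mathfrak p$. Every element of $1+\varepsilon\mathfrak p$ commutes with $\psi(a)$ and $\psi(b)$ modulo $H$, because $\psi_0(a)$ and $\psi_0(b)$ are scalars on $\matC\delta$ and on $E$. So Lemma \ref{triangle:lemma} applies in $\Gamma/H$ and gives
$$\psi(c_n)\equiv 1+\varepsilon n^2X \pmod H,$$
where
$$X = 12P_a+12P_b-16-8P_x+8P_y.$$
Set $Y=\psi_0(\sigma_1\sigma_2\sigma_3)-\psi_0(\sigma_2\sigma_3\sigma_1)$. Then
$$\tr\psi(\beta_n)-\tr\psi(\sigma_1\sigma_2\sigma_3) = \varepsilon n^2\tr(XY).$$

The two braids in $Y$ are conjugate, so $Y$ has trace zero on $\matC\delta$ and on $E$. By (\ref{complement:eqn}) the matrix $X+16P_x$ is a scalar on each of these two spaces. Therefore
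$$\tr(XY)=-16\tr(P_xY) = -\frac{16}{1+i}f_2(Ye_2).$$
A direct calculation gives
$$\psi(\sigma_1\sigma_2\sigma_3)e_2=te_3, \qquad \psi(\sigma_2\sigma_3\sigma_1)e_2=e_1+te_2+te_3.$$
The values of $f_2$ on these vectors are $-t$ and $t^2-t$, so $f_2(Ye_2)=-i^2=1$. Substituting into (\ref{four:eqn}) we obtain
$$V_{Q_n} = 1+\frac{-1}{1+i}\cdot\frac{-16}{1+i}\,n^2\varepsilon = 1-8in^2\varepsilon$$
in $R$. That is, $V_{Q_n}(i)=1$ and $\partial V_{Q_n}(i)=-8in^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic:teo}]
The upper bound is Proposition \ref{upper:prop}. The lower bound follows from Proposition \ref{lower:prop} and Theorem \ref{bound:teo}.
\end{proof}

\section{Open questions} \label{questions:section}
Our estimates leave a gap, and closing it from one side would decide Nakanishi's conjecture.

\subsection{The Dehn function of the 4-move}
Let $D(c)$ be the largest \emph{finite} value of $u_4$ on knots with at most $c$ crossings. By Theorem \ref{quadratic:teo} the function $D$ is at least quadratic. If the conjecture is true, it is at least exponential by Theorem \ref{weaving:teo}.

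\begin{quest}
Is $D$ bounded by a polynomial? Is $|V_K'(i)|$ at least bounded by a polynomial in $c(K)$, on the knots that can be untied by 4-moves?
\end{quest}

A positive answer to either question would make all but finitely many of the knots $W_n$, $C_{2,1}(T_n)$, and $\Wh(T_n)$ counterexamples to the conjecture.

\subsection{Height}
The \emph{4-move height} of \cite{As2} counts the extra crossings needed while untying a knot. There are exponentially many diagrams with a given number of crossings, so an exponentially long sequence of moves need not pass through large diagrams. For this reason our results give no bound on the height.

\begin{quest}
Is the height unbounded on the knots $Q_n$?
\end{quest}

\end{document}
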